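\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
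\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title{On the Genericity of Non-Generable Measure-Valued Solutions for the Isentropic Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure-valued solution of the isentropic Euler system need not be a limit of weak solutions or of viscous flows. For deterministic data, Gallenm\"uller and Wiedemann showed this for a particular Lipschitz compression wave in two dimensions, with adiabatic exponent near $2$. We determine exactly when it happens, in every dimension and for every exponent $\gamma>1$. For each finite energy datum on the torus, either there is only one admissible measure-valued solution, and it is an energy conserving weak solution, or an open and dense set of admissible measure-valued solutions can be generated neither by weak solutions nor by vanishing viscosity. The second case occurs for a dense set of smooth data. In dimension at least two we prove a similar alternative for bounded solutions satisfying the local energy inequality. We also show that a bounded measure-valued solution is generated by weak solutions if and only if it satisfies Jensen's inequality for all div-quasiconvex functions. This answers, for bounded solutions, a question of Chiodaroli, Feireisl, Kreml, and Wiedemann.
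\end{abstract}

\section{Introduction}

The motion of an inviscid polytropic gas at constant entropy is governed by the Euler system
\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma&=0
\end{aligned}
\end{equation}
for the density $\rho\ge0$ and the velocity $u$. In this paper $\gamma>1$ is arbitrary, and the space variable ranges over $\T^d=\R^d/\Z^d$ or $\R^d$.

Smooth solutions of \eqref{eq:euler} break down in finite time. For $d\ge2$, admissible weak solutions are not known to exist for general data, and convex integration has shown that they are not unique \cite{DS,CDK,CKMS,CVY,BM}. Measure-valued solutions \cite{DM,Neu} exist for all data of finite energy, and the admissible ones agree with a classical solution as long as it exists \cite{GSW}. Their definition, however, constrains only a few moments of a Young measure. It is therefore natural to ask which of them are generated by weak solutions or by solutions of the Navier--Stokes equations with vanishing viscosity, and to discard the others. The following is known.
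\begin{itemize}
\item For the incompressible Euler equations, every measure-valued solution is generated by weak solutions \cite{SW}.
\item Chiodaroli, Feireisl, Kreml, and Wiedemann \cite{CFKW} showed that this fails for \eqref{eq:euler}, by an example with non-deterministic data. They also derived a necessary Jensen condition and asked whether it is sufficient.
\item Gallenm\"uller and Wiedemann \cite{GW1} found a Lipschitz datum, for $d=2$ and $\gamma$ near $2$, with infinitely many non-generable solutions satisfying the local energy inequality. These are convex combinations of two weak solutions obtained from \cite{CDK}. See \cite{MW} for the full Euler system.
\item For $\gamma=1+\frac2d$, the same authors \cite{GW2} gave sufficient conditions for a compactly supported solution to be generated by weak solutions. They assume a stronger, truncated Jensen condition, a $W^{2,\infty}$ potential for the barycenter, and absence of vacuum. To obtain admissible generating sequences they also need the energy to be continuous and non-oscillating. The gap to the necessary condition was left open.
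\end{itemize}

Thus it was not known whether non-generable solutions are an exceptional phenomenon. We show that they are the rule. Our main result, Theorem~\ref{thm:main}, holds for all $d\ge1$, all $\gamma>1$, and every finite energy datum on $\T^d$. It says that \emph{non-generable admissible solutions exist if and only if the admissible measure-valued solution is not unique, and that they then contain an open and dense set of admissible solutions}. For a residual set of solutions, even the oscillation part cannot be generated, whatever concentrations are allowed. The smooth data for which this happens are dense in the energy space.

In that theorem admissibility refers to the total energy, as in \cite{GSW,GW2}. For the local energy inequality, which is used in \cite{GW1}, we prove two results. Theorem~\ref{thm:example} extends the main theorem of \cite{GW1} to all dimensions, all $\gamma>1$, and $C^\infty$ data uniformly close to a constant state. Theorem~\ref{thm:local} treats all bounded solutions away from vacuum when $d\ge2$. Either they all have the same deterministic density and are all generated by weak solutions, or the non-generable ones contain an open and dense set.

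The positive part of this alternative comes from Theorem~\ref{thm:char}. It states that, for bounded solutions, the Jensen condition of \cite{CFKW} is also sufficient, and that admissible solutions are then generated by admissible weak solutions with strongly convergent data. This closes the gap in \cite{GW2}, for every $\gamma>1$ and without the additional hypotheses listed above. In particular, every bounded vanishing viscosity limit is a limit of weak solutions. We do not obtain such a characterization for unbounded measures.

The obstruction we use is Serre's compensated integrability \cite{Ser}, which for \eqref{eq:euler} controls $\rho^{\gamma+1/d}$. The associated semicontinuity was studied in \cite{DST,DT,SkW}. We follow the blow-up argument of De Rosa, Serre, and Tione \cite{DST}, but truncate the Monge--Amp\`ere test functions so that viscous stresses can be included. The sufficiency proof combines the theory of Fonseca and M\"uller \cite{FM} and the convex integration of Chen, Vasseur, and Yu \cite{CVY} with two further tools. One is a version of M\"uller's truncation theorem \cite{Mul} for symmetric divergence-free fields. Earlier versions either need bounds on a potential \cite{Gal} or do not reach a prescribed convex set \cite{BGS}. The other is an averaging lemma which controls the energy on every time slice.

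Section~\ref{sec:prelim} fixes notation and quotes some known results. Section~\ref{sec:linear} contains the three statements that concern only the linear constraint. In Section~\ref{sec:gen} we apply them to characterize generable solutions. Section~\ref{sec:nongen} contains the examples and the two alternatives.

\section{Preliminaries}\label{sec:prelim}

We put $n=d+1$, $y=(t,x)$ and $Q=(0,T)\times\T^d$. The symmetric $n\times n$ matrices are denoted by $\Sym_n$ and the positive semidefinite ones by $\Sym_n^+$. We write $\Div$ for the row-wise divergence in $y$. On $\Sym_n$-valued fields this operator has constant rank, and its wave cone consists of the singular matrices. For a $\Sym_n$-valued field $H$ we set
\begin{equation}\label{eq:B}
\mathcal BH=\Delta H-\nabla\Div H-(\nabla\Div H)^T+(\dv\Div H)\,\Id ,
\end{equation}
with all derivatives taken in $y$. Then $\mathcal BH$ is symmetric and $\Div\mathcal BH=0$. If $\Div H=0$, then $\mathcal BH=\Delta H$.

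A continuous function $g\colon\Sym_n\to\R$ is \emph{div-quasiconvex} if $g(\int Y)\le\int g(Y)$ for all smooth divergence-free $Y\colon\T^n\to\Sym_n$. Such a function is convex along singular directions \cite[Proposition~3.4]{FM}. We use the case $p=1$ of \cite[Theorem~4.1]{FM}, cf.\ also \cite[Theorem~1]{CFKW}.

\begin{theo}[Fonseca--M\"uller]\label{thm:FM}
Let $\Omega\subset\R^n$ be an open box. Let $\sigma$ be a Young measure on $\Omega$ with values in $\Sym_n$, with integrable first moment and divergence-free barycenter $A$. Then $\sigma$ is generated by an equi-integrable divergence-free sequence if and only if, for a.e.\ $y$, we have $\langle\sigma_y,g\rangle\ge g(A(y))$ for all div-quasiconvex $g$ of at most linear growth.
\end{theo}

Let $D(A)=(\det A)^{1/(n-1)}$ for $A\in\Sym_n^+$. Serre's inequality \cite{Ser} states that
\begin{equation}\label{eq:serre}
\int_{\R^n}D(Y)\dd y\le c_n\|\Div Y\|_{L^1}^{n/(n-1)}\qquad\text{for all }Y\in C_c^\infty(\R^n,\Sym_n^+).
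\end{equation}

The state space is $X=[0,\infty)\times\R^d$. Its points are written $w=(\rho,v)$, where $v$ stands for $\sqrt\rho\,u$, and $m=\sqrt\rho\,v$ is the momentum. The energy density and the lift are
\[
e(w)=\frac{|v|^2}2+\frac{\rho^\gamma}{\gamma-1},\qquad
Z(w)=\begin{pmatrix}\rho&m^T\\ m&v\otimes v+\rho^\gamma\Id\end{pmatrix}.
\]
System \eqref{eq:euler} reads $\Div Z(w)=0$. Note that
\[
Z(w)\in\Sym_n^+,\qquad |Z(w)|\le C(1+e(w)),\qquad D(Z(w))=\rho^{\gamma+1/d}.
\]
We write $\Id_x=\diag(0,\Id)\in\Sym_n$. A field $c(t)\Id_x$ is divergence-free.

Let $\Sigma=\{e=1\}\subset X$. Let $\mathcal F$ be the space of those $f\in C(X)$ for which
\[
f^\infty(w)=\lim_{w'\to w,\ s\to\infty}s^{-2}f(s^{2/\gamma}\rho',sv')
\]
exists for all $w\in\Sigma$. A \emph{generalized Young measure} $\Theta=(\nu,\lambda,\nu^\infty)$ consists of a Young measure $\nu$ with values in $X$, a non-negative measure $\lambda$, and a $\lambda$-measurable family $\nu^\infty$ of probability measures on $\Sigma$, cf.\ \cite{AB,GSW}. For $f\in\mathcal F$ we define the measure
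\[
\langle\Theta,f\rangle=\langle\nu,f\rangle\dd y+\langle\nu^\infty,f^\infty\rangle\lambda ,
\]
and we always assume that $\langle\Theta,e\rangle$ is locally finite. Convex combinations and convergence of generalized Young measures are defined by convex combinations and weak* convergence of the measures $\langle\Theta,f\rangle$. On $\overline Q$, the set $\{\langle\Theta,e\rangle(\overline Q)\le C\}$ is compact and metrizable. If $\lambda=0$, we identify $\Theta$ with $\nu$.

A sequence $(w_j)$ \emph{generates} $\Theta$ if $\delta_{w_j}\to\Theta$. It then generates $\nu$ in the classical sense, and $e(w_j)$ is locally equi-integrable if $\lambda=0$. Every sequence with locally bounded energy has a subsequence that generates some $\Theta$.

\section{Compensated Integrability and Truncation for Divergence-Free Sequences}\label{sec:linear}

Our first aim is a Jensen inequality for $D$ when the divergence is small only in $W^{-1,1}$. This requires test functions with bounded Hessian.

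\begin{lem}\label{lem:MA}
Let $f\in C^\infty(\T^n)$ be positive, let $S$ be positive definite with $\det S=\int f$, and let $M>0$. There are $\psi\in W^{2,\infty}(\T^n)$ and $G\subset\T^n$ such that
\[
-S\le\nabla^2\psi\le M\,\Id\ \text{ a.e.},\qquad \det(S+\nabla^2\psi)=f\ \text{ a.e.\ on }G,\qquad|\T^n\setminus G|\le\frac{\tr S}M .
\]
\end{lem}

\begin{proof}
By \cite{Li} there is $\varphi\in C^\infty(\T^n)$ with $S+\nabla^2\varphi>0$ and $\det(S+\nabla^2\varphi)=f$. Let $g(y)=\frac M2|y|^2-\varphi(y)$ on $\R^n$, let $g_c$ be its convex envelope, and put $\psi=\frac M2|y|^2-g_c$. For $k\in\Z^n$ the function $g(\cdot+k)-g$ is affine. Hence it equals $g_c(\cdot+k)-g_c$, and $\psi$ is periodic.

Since $\nabla^2g\le M\Id+S$, for every $h\in\R^n$ the function
\[
\tfrac12\big(g_c(\cdot+h)+g_c(\cdot-h)-h\cdot(M\Id+S)h\big)
\]
is a convex minorant of $g$, and so lies below $g_c$. Thus $0\le\nabla^2g_c\le M\Id+S$, which is the first assertion. On $G=\{\psi=\varphi\}$ we have $\nabla^2\psi=\nabla^2\varphi$ a.e., which is the second.

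As $g$ is superlinear, every $y\notin G$ is an interior point of a segment on which $g_c$ is affine. So $\nabla^2\psi$ has the eigenvalue $M$ a.e.\ outside $G$, and there $\tr(S+\nabla^2\psi)\ge M$. This trace is non-negative and has integral $\tr S$. The third assertion follows.
\end{proof}

\begin{prop}\label{prop:jensen}
Let $\Omega\subset\R^n$ be open, and let $Z_j\in L^1_{\rm loc}(\Omega,\Sym_n^+)$ satisfy $\Div Z_j=\Div F_j$ with $F_j\to0$ in $L^1_{\rm loc}$. Suppose that $(Z_j)$ generates the Young measure $\sigma$ and converges weakly* to a Radon measure $\overline Z$. Let $A$ be the density of the absolutely continuous part of $\overline Z$. Then
\begin{equation}\label{eq:pointwise}
\langle\sigma_y,D\rangle\le D(A(y))\qquad\text{for a.e.\ }y\in\Omega,
\end{equation}
and for all non-negative $\chi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:integrated}
\int_\Omega\chi^{\frac n{n-1}}\langle\sigma_y,D\rangle\dd y\le c_n\Big(\int_\Omega|\nabla\chi|\dd|\overline Z|\Big)^{\frac n{n-1}} .
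\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Test functions.} Fix $L\in\N$. Then $h_j=\min(D(Z_j),L)$ converges weakly* to $h=\langle\sigma,\min(D,L)\rangle$. Almost every $y_0$ is a Lebesgue point of $h$ at which, with $A_0=A(y_0)$,
\[
r^{-n}|\overline Z-A_0\dd y|\big(y_0+r[0,1]^n\big)\to0\qquad(r\to0).
\]
Fix such a point. A superscript $r$ will denote the rescaling from $y_0+r(0,1)^n$ to $(0,1)^n$. Fix also a small $r$, numbers $M>0$ and $\delta\in(0,1)$, a positive definite $S_0$ with $\det S_0=1$, and $\zeta\in C_c^\infty((0,1)^n)$ with $0\le\zeta\le1$.

Choose $f_j\in C^\infty(\T^n)$ with $\delta\le f_j\le L+\delta$ and $\|f_j-h_j^r-\delta\|_{L^1}\to0$. Put
\[
S_j=\Big(\int f_j\Big)^{1/n}S_0,\qquad\text{so that}\qquad S_j\to S=\Big(\int h^r+\delta\Big)^{1/n}S_0 .
\]
Let $\psi_j,G_j$ be given by Lemma~\ref{lem:MA}, with $\int\psi_j=0$. Along a subsequence $\psi_j\to\psi$ in $C^1$. Moreover $-S\le\nabla^2\psi\le M\Id$, so $\nabla\psi$ is bounded independently of $r$. We study
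\[
J_j=\int\zeta\,Z_j^r:(S_j+\nabla^2\psi_j).
\]

\textbf{Step 2: Proof of \eqref{eq:pointwise}.} For $A_1,A_2\in\Sym_n^+$ we have $A_1:A_2\ge n(\det A_1\det A_2)^{1/n}$. So $Z_j^r:(S_j+\nabla^2\psi_j)$ is non-negative, and on $G_j$ it is at least $nf_j^{1/n}(h_j^r)^{1-1/n}$. The last function is bounded by $n(L+1)$. Therefore
\[
\liminf_j J_j\ge n\int\zeta h^r-\frac{n(L+1)\tr S}M .
\]
On the other hand, test $\Div(Z_j^r-F_j^r)=0$ with $\zeta\nabla\psi_j$. Since $\nabla^2\psi_j$ is uniformly bounded, the terms with $F_j$ vanish in the limit, and
\[
\lim_jJ_j=\int(\zeta S-\nabla\psi\otimes\nabla\zeta):\mathrm d\overline Z^r .
\]
Replacing $\overline Z^r$ by $A_0$ causes an error that tends to zero with $r$. After this replacement, an integration by parts turns the right-hand side into
\[
\int\zeta A_0:(S+\nabla^2\psi)\le\int_{\T^n}A_0:(S+\nabla^2\psi)=A_0:S .
\]
Let first $r\to0$, and then $M\to\infty$, $\zeta\uparrow1$ and $\delta\to0$. We obtain $nh(y_0)\le h(y_0)^{1/n}A_0:S_0$. The infimum of $A_0:S_0$ over $S_0$ is $n(\det A_0)^{1/n}$. Hence $h(y_0)\le D(A_0)$, and $L\to\infty$ gives \eqref{eq:pointwise}.

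\textbf{Step 3: Proof of \eqref{eq:integrated}.} The mollifications $\overline Z_\eps$ of $\overline Z$ are positive semidefinite and divergence-free, and they converge to $A$ a.e. Apply \eqref{eq:serre} to $\chi\overline Z_\eps$, whose divergence is $\overline Z_\eps\nabla\chi$. Fatou's lemma and \eqref{eq:pointwise} give the claim.
\end{proof}

Next we turn $L^1$ convergence to a convex set into uniform convergence. As in \cite{Mul}, we mollify with a variable radius. The point is that the difference of two mollifications has a local potential which is controlled by the field itself.

\begin{prop}\label{prop:trunc}
Let $K\subset\Sym_n$ be compact and convex. Let $Y_j\in L^1(Q,\Sym_n)$ be divergence-free with $\dist(Y_j,K)\to0$ in $L^1(Q)$. Then there are $\eps_j\to0$ and smooth divergence-free fields $Y_j'$ on $Q_j=(\eps_j,T-\eps_j)\times\T^d$ such that
\[
\sup_{Q_j}\dist(Y_j',K)\to0,\qquad\|Y_j'-Y_j\|_{L^1(Q_j)}\to0 .
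\]
\end{prop}

\begin{proof}
Let $\eps>0$ be small, and let $Y$ be divergence-free with $\|f\|_{L^1}\le\eps^{n+2}$, where $f=\dist(Y,K)$. It suffices to find $Y'$ on $(\eps,T-\eps)\times\T^d$ for which both quantities in the statement are at most $C\eps$, with $C=C(n,K)$.

\textbf{Step 1: Construction.} Extend $f$ by zero to $\R\times\T^d$, and regard it as a function on $\R^n$ that is periodic in $x$. Let $O$ be the open set where its maximal function, taken over radii at most $1$, exceeds $\eps^{n+1}$. The measure of $O$ in $\R\times\T^d$ is at most $C\eps$. Hence $\delta(y)=\dist(y,O^c)\le\frac18$ for small $\eps$.

Put $r_k=\eps2^{-k}$. If $k\ge3$ and $\delta(y)\le2\cdot2^{-k}$, then $B_{r_k}(y)$ lies in a ball of radius $3\cdot2^{-k}$ centered in $O^c$. Thus
\begin{equation}\label{eq:avg}
\frac1{|B_{r_k}|}\int_{B_{r_k}(y)}f\le3^n\eps\qquad\text{whenever }k\ge3\text{ and }\delta(y)\le2\cdot2^{-k}.
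\end{equation}

Let $\eta\in C_c^\infty(B_1)$ be a radial mollifier, $\eta_r=r^{-n}\eta(\cdot/r)$, and $Y^k=\eta_{r_k}*Y$. The function $\eta-\eta_{1/2}$ is radial with integral zero. So it equals $\Delta\theta$ for some $\theta\in C_c^\infty(B_1)$. Put $H^k=r_k^{2-n}\theta(\cdot/r_k)*Y$. This field is divergence-free, and therefore
\[
\mathcal BH^k=\Delta H^k=Y^k-Y^{k+1}.
\]
Choose smooth periodic cut-offs $0\le\chi_k\le1$ that equal $1$ near $\{\delta\ge2^{-k}\}$, vanish near $\{\delta\le2^{-k-1}\}$, and satisfy $|\nabla^i\chi_k|\le C2^{ik}$ for $i=1,2$. For $N\ge3$ define
\[
Y'=Y^{N+1}+\sum_{k=3}^N\mathcal B(\chi_kH^k).
\]
This field is smooth and divergence-free on $(\eps,T-\eps)\times\T^d$.

\textbf{Step 2: Estimates.} Where $\delta\le2^{-N-1}$, we have $Y'=Y^{N+1}$. Where $2^{-k-1}<\delta\le2^{-k}$ with $3\le k\le N$, the sum telescopes to
\[
Y'=\chi_kY^k+(1-\chi_k)Y^{k+1}+\big(\mathcal B(\chi_kH^k)-\chi_k\mathcal BH^k\big).
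\]
By \eqref{eq:avg} and the convexity of $K$, each mollification occurring here lies within distance $C\eps$ of $K$. Also by \eqref{eq:avg}, the average of $|Y|$ over $B_{r_k}(y)$ is bounded. Hence $|H^k|+r_k|\nabla H^k|\le Cr_k^2$, and the term in brackets is at most $C(2^kr_k+4^kr_k^2)\le C\eps$. So $\dist(Y',K)\le C\eps$ everywhere.

Finally, $\int_O|Y'-Y|\le C|O|+\|f\|_{L^1}\le C\eps$. Outside $O$ we have $Y'=Y^{N+1}$, which is within $\eps$ of $Y$ in $L^1$ for large $N$.
\end{proof}

Weak convergence in space-time does not control integrals over individual time slices. The next lemma restores this control by bending the slices slightly. Its mechanism is that of velocity averaging \cite{GLPS}.

\begin{lem}\label{lem:tilt}
Let $d\ge2$. Let $f_j$ be uniformly bounded functions on $\R\times\T^d$ that vanish outside $Q$. Suppose that $f_j\wstar f\ge0$ and $\int f(t,x)\dd x\le E$ for a.e.\ $t$. Then there are $a_j\in C^\infty(\T^d)$ with $\|a_j\|_{C^2}\to0$ and
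\[
\limsup_{j\to\infty}\ \esssup_{t\in\R}\int_{\T^d}f_j(t+a_j(x),x)\dd x\le E .
\]
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. It suffices to find, for all large $j$, a function $a$ with $\|a\|_{C^2}\le\eps$ for which the essential supremum is at most $E+C\eps$.

Divide $\T^d$ into cubes $C_k$ of side $\ell$ with centers $x_k$. Let $C_k'$ be the concentric cube of volume $(1-\eps)\ell^d$. Let $\chi_k\in C_c^\infty(C_k)$ be rescaled copies of one cut-off, equal to $1$ on $C_k'$. Take independent random variables $\alpha_k$ and $\beta_k$, uniformly distributed on $[-1,1]$ and $[-\frac\eps d,\frac\eps d]^d$ respectively. Put
\[
a(x)=\tau\sum_k\chi_k(x)\Big(\alpha_k+\beta_k\cdot\frac{x-x_k}\ell\Big),\qquad\tau=\kappa\ell^2 .
\]
We fix $\kappa=\kappa(\eps)$ so small that $\|a\|_{C^2}\le\eps$ for every $\ell$ and every realization. For bounded $g$ vanishing outside $Q$, let
\[
F[g](t)=\sum_k\int_{C_k'}g(t+a(x),x)\dd x .
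\]
The complement of the $C_k'$ contributes at most $C\eps$, so it remains to estimate $F[f_j]$.

For $x\in C_k'$, the law of $a(x)$ is supported in $[-(1+\eps)\tau,(1+\eps)\tau]$ and has density at most $\frac1{2\tau}$. Since $f\ge0$, this gives $\E F[f]\le(1+\eps)E$.

The Fourier transform of $F[g]$ in $t$ is the sum of the independent variables
\[
X_k(\omega)=e^{i\omega\tau\alpha_k}\int_{C_k'}\hat g(\omega,x)\,e^{i\omega\tau\beta_k\cdot(x-x_k)/\ell}\dd x .
\]
The Cauchy--Schwarz inequality and Plancherel's theorem in $\beta_k$ give
\begin{equation}\label{eq:Xk}
\E|X_k(\omega)|^2\le C_\eps\,\ell^d\,b(\tau\omega)^2\,\|\hat g(\omega,\cdot)\|_{L^2(C_k)}^2,\qquad b(s)=\min(1,|s|^{-d/2}).
\end{equation}
As $d\ge2$, we have $b\in L^2(\R)$ and $\ell^{d/2}\le(\tau/\kappa)^{1/2}$. Adding variances and inverting the Fourier transform, we find
\[
\E\big\|F[f]-\E F[f]\big\|_{L^\infty}\le C_\eps\int_\R\sqrt\tau\,b(\tau\omega)\,\|\hat f(\omega,\cdot)\|_{L^2(\T^d)}\dd\omega .
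\]
The functions $\sqrt\tau\,b(\tau\,\cdot)$ tend weakly to zero in $L^2(\R)$ as $\tau\to0$. So we can fix $\ell$ such that the right-hand side is at most $\eps$.

Now let $g_j=f_j-f$. By \eqref{eq:Xk} and the Cauchy--Schwarz inequality, $\int_{|\omega|>R}\E|\widehat{F[g_j]}|\dd\omega$ tends to zero as $R\to\infty$, uniformly in $j$. For each $\omega$ and each realization, $\widehat{F[g_j]}(\omega)\to0$ boundedly, because $g_j\wstar0$. Hence $\E\|F[g_j]\|_{L^\infty}\to0$.

Altogether, $\E\esssup F[f_j]\le(1+\eps)E+2\eps$ for large $j$. Some realization of $a$ satisfies the same bound.
\end{proof}

\section{Application to the Isentropic Euler System: Generable Solutions}\label{sec:gen}

An \emph{initial datum} is a map $w_0=(\rho_0,v_0)\colon\T^d\to X$ with $E_0=\int e(w_0)\dd x<\infty$ and $v_0=0$ on $\{\rho_0=0\}$. The \emph{energy space} is the set of initial data with the metric of $L^\gamma\times L^2$.

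\begin{defi}
A generalized Young measure $\Theta$ on $\overline Q$ is a \emph{generalized measure-valued solution} with datum $w_0$ if
\[
\int_{\overline Q}\nabla\varphi:\mathrm d\langle\Theta,Z\rangle+\int_{\T^d}\varphi(0,x)\cdot(\rho_0,m_0)\dd x=0
\]
for all $\varphi\in C_c^\infty([0,T)\times\T^d,\R^n)$. It is \emph{admissible} if $\langle\Theta,e\rangle(J\times\T^d)\le E_0|J|$ for every interval $J\subset[0,T]$.

If $\lambda=0$, we call $\nu$ a \emph{measure-valued solution}. If moreover $\nu=\delta_w$ with $v=0$ on $\{\rho=0\}$, we call $w$ a \emph{weak solution}.

A measure-valued solution concentrated on $\{\rho>0\}$ is \emph{locally admissible} if
\[
\partial_t\langle\nu,e\rangle+\dv\langle\nu,q\rangle\le0,\qquad q=(e+\rho^\gamma)u,
\]
in the sense of distributions on $[0,T)\times\T^d$, with initial value $e(w_0)$.
\end{defi}

Locally admissible solutions are admissible. Solutions and local admissibility on $(0,\infty)\times\R^d$ are defined in the same way, with locally finite energy.

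\begin{defi}
We call $(w_j)$ an \emph{approximating sequence} if $e(w_j)$ is bounded in $L^1_{\rm loc}$ and $\Div Z(w_j)=\Div F_j$ for symmetric fields $F_j\to0$ in $L^1_{\rm loc}$. A generalized measure-valued solution is \emph{generable} if it is generated, in the interior of its domain, by an approximating sequence.
\end{defi}

\begin{rem}\label{rem:visc}
No condition is imposed on the initial values of $w_j$. Sequences of weak solutions with locally bounded energy are approximating sequences, with $F_j=0$. So are the vanishing viscosity sequences of \cite{GW1}. Indeed, in that case $F_j=\diag(0,\mu_j\mathbb S(\nabla u_j))$, where $\mathbb S$ is the Newtonian stress and $\mu_j\to0$. Since $|\mathbb S(\nabla u)|^2\le C\,\mathbb S(\nabla u):\nabla u$, the energy inequality gives $\|F_j\|_{L^2}^2\le C\mu_j$. Hence a solution that is not generable is generated neither by weak solutions nor by vanishing viscosity.
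\end{rem}

We begin with an explicit selection criterion.

\begin{prop}\label{prop:nec}
Let $d\ge1$, and let an approximating sequence generate $\Theta$. Let $A$ be the density of the absolutely continuous part of $\langle\Theta,Z\rangle$. Then
\begin{equation}\label{eq:nec}
\langle\nu,\rho^{\gamma+1/d}\rangle\le(\det A)^{1/d}\qquad\text{a.e.}
\end{equation}
Moreover, for every smooth $\chi\ge0$ supported in a small ball inside the domain,
\begin{equation}\label{eq:I}
\mathcal I_\chi(\nu):=\int\chi^{1+1/d}\langle\nu,\rho^{\gamma+1/d}\rangle\dd y\le c_n\Big(\int|\nabla\chi|\dd|\langle\Theta,Z\rangle|\Big)^{1+1/d}.
\end{equation}
If $\lambda=0$, then at a.e.\ point where the velocity is deterministic, the density is deterministic too.
\end{prop}

\begin{proof}
The two inequalities are Proposition~\ref{prop:jensen} for $Z_j=Z(w_j)$. Suppose that $\lambda=0$ and that $\nu_y$ is concentrated on $\{v=\sqrt\rho\,u\}$ for a single $u$. Then $\det A(y)=\langle\nu_y,\rho\rangle\langle\nu_y,\rho^\gamma\rangle^d$. If $\rho$ is not $\nu_y$-a.e.\ constant, Jensen's inequality gives
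\[
\langle\nu_y,\rho^{\gamma+1/d}\rangle\ge\langle\nu_y,\rho^\gamma\rangle^{1+\frac1{\gamma d}}>\langle\nu_y,\rho^\gamma\rangle\langle\nu_y,\rho\rangle^{1/d},
\]
so \eqref{eq:nec} fails at $y$.
\end{proof}

We turn to sufficient conditions. Write $Y\in\Sym_n$ in block form $\left(\begin{smallmatrix}\rho&m^T\\ m&S\end{smallmatrix}\right)$, and put
\[
\mathcal K=\{Y:\ \rho\ge0,\ Y\ge\rho^\gamma\Id_x\},\qquad
\hat e(Y)=\frac12\tr S+\Big(\frac1{\gamma-1}-\frac d2\Big)|\rho|^\gamma .
\]
The set $\mathcal K$ is closed and convex and contains $Z(X)$, and $\hat e\circ Z=e$. The interior of $\mathcal K$ is given by $\rho>0$ and
\[
R(Y):=S-\frac{m\otimes m}\rho-\rho^\gamma\Id>0 .
\]

We need the following convex integration result of Chen, Vasseur, and Yu \cite[Sections~2 and~3]{CVY}. It does not involve the pressure law or the restrictions in the main theorem of that paper.

\begin{prop}[\cite{CVY}]\label{prop:CVY}
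Let $d\ge2$ and let $P$ be an open space-time box. Let $Y$ be smooth and divergence-free on $\overline P$, with values in the interior of $\mathcal K$. Then there are a bounded vector field $\tilde m$ and a bounded symmetric trace-free field $\tilde U$, both vanishing outside $P$, such that $\dv\tilde m=0$ and $\partial_t\tilde m+\dv\tilde U=0$ in the whole space, and
\[
\frac{(m+\tilde m)\otimes(m+\tilde m)}\rho=\frac{m\otimes m}\rho+R(Y)+\tilde U\qquad\text{a.e.\ in }P.
\]
\end{prop}

\begin{cor}\label{cor:CI}
Let $d\ge2$ and $\eps>0$. Let $Y$ be smooth and divergence-free on $[0,T']\times\T^d$, with values in the interior of $\mathcal K$. Then there is a bounded solution $w=(\rho,v)$ of $\Div Z(w)=0$, with the same density as $Y$, such that
\[
e(w)=\hat e(Y)\ \text{ a.e.},\qquad\int\Big|v-\frac m{\sqrt\rho}\Big|^2\dd y\le\int\tr R(Y)\dd y+\eps .
\]
\end{cor}

\begin{proof}
Partition the domain into small boxes, apply Proposition~\ref{prop:CVY} in each of them, and add the perturbations. Put $v=(m+\tilde m)/\sqrt\rho$. Then $Z(w)=Y+\left(\begin{smallmatrix}0&\tilde m^T\\ \tilde m&\tilde U\end{smallmatrix}\right)$ is divergence-free. Since $\tr\tilde U=0$, we have $e(w)=\hat e(Y)$ and $|\tilde m|^2/\rho=\tr R(Y)-2m\cdot\tilde m/\rho$. In particular, $\tilde m$ is bounded independently of the partition. It has mean zero on each box, being divergence-free with compact support there. So $\int m\cdot\tilde m/\rho\to0$ as the partition is refined.
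\end{proof}

Let $\mathcal N=\{0\}\times(\R^d\setminus\{0\})\subset X$ be the set of vacuum states with non-zero kinetic energy. We call a measure-valued solution \emph{bounded} if, for a.e.\ $y$, the measure $\nu_y$ is supported in a fixed compact subset of $X$ and $\nu_y(\mathcal N)=0$. This covers all solutions with bounded density and velocity, including those with vacuum.

\begin{theo}\label{thm:char}
Let $d\ge2$ and $\gamma>1$, and let $\nu$ be a bounded measure-valued solution on $Q$ with datum $w_0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\nu$ is generated by a uniformly bounded sequence of weak solutions.
\item[(b)] $\nu$ is generable.
\item[(c)] For a.e.\ $y$, we have $\langle\nu_y,g\circ Z\rangle\ge g(\langle\nu_y,Z\rangle)$ for all div-quasiconvex $g$ of at most linear growth.
\end{enumerate}
If $\nu$ is admissible, the weak solutions in {\rm(a)} can be chosen admissible, with data converging to $w_0$ strongly in the energy space.
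\end{theo}

\begin{proof}
Let $\sigma$ be the image of $\nu$ under $Z$, and let $A=\langle\nu,Z\rangle$. Clearly (a) implies (b). If (b) holds, then $Z(w_j)-F_j$ is divergence-free and locally equi-integrable, and it generates $\sigma$. So (c) follows from Theorem~\ref{thm:FM}.

Now assume (c). We treat admissible $\nu$. Otherwise one replaces $E_0$ by $\esssup_t\int\langle\nu,e\rangle\dd x$ and omits the last paragraph of the proof.

\textbf{Step 1: A bounded periodic sequence.} By Theorem~\ref{thm:FM}, $\sigma$ is generated on $\Omega=(0,T)\times(0,1)^d$ by an equi-integrable divergence-free sequence $(V_j)$. For $\chi\in C_c^\infty(\Omega)$, regard $G_j=\chi(V_j-A)$ as a field on the torus $(\R/T\Z)\times\T^d$. Both $G_j$ and $\Div G_j=(V_j-A)\nabla\chi$ tend to zero weakly in $L^1$.

Let $H_j$ solve $\Delta H_j=G_j-\overline{G_j}$, where $\overline{G_j}$ is the mean. By \eqref{eq:B}, the entries of $\mathcal BH_j-G_j+\overline{G_j}$ are linear combinations of those of $\nabla\Delta^{-1}\Div G_j$. The operator $\nabla\Delta^{-1}$ is a convolution with an integrable kernel, and hence compact on $L^1$. Thus $\mathcal BH_j-G_j\to0$ in $L^1$. Letting $\chi=\chi_j$ increase to $1$ slowly, we obtain divergence-free fields $A+\mathcal BH_j$ on $Q$ whose $L^1$ distance from $V_j$ tends to zero.

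The measures $\sigma_y$ are supported in a fixed compact convex set $K\subset\mathcal K$. By equi-integrability, Proposition~\ref{prop:trunc} applies. It gives uniformly bounded, smooth, divergence-free fields $Y_j$ on $Q_j=(\eps_j,T-\eps_j)\times\T^d$ which generate $\sigma$ and satisfy $\sup\dist(Y_j,\mathcal K)\to0$.

\textbf{Step 2: Controlling the energy at all times.} We have $\hat e(Y_j)\mathbf 1_{Q_j}\wstar\langle\nu,e\rangle$. Let $a_j$ be given by Lemma~\ref{lem:tilt} with $E=E_0$. Put
\[
s_j=\eps_j+\|a_j\|_\infty+\frac1j,\qquad b_j=\frac{T-2s_j}{T+s_j},\qquad\Phi_j(t,x)=(s_j+b_jt+a_j(x),x).
\]
The map $\Phi_j$ sends $P_j=[0,T+s_j]\times\T^d$ into $Q_j$, and it tends to the identity in $C^2$.

The matrix $J_j=(\nabla\Phi_j)^{-1}$ depends only on $x$, and only its first row $b_j^{-1}(1,-\nabla a_j)$ is non-constant. Let $S_j$ be the spatial block of $Y_j$. The chain rule gives
\[
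\Div\big(J_j(Y_j\circ\Phi_j)J_j^T\big)=(g_j,0,\dots,0),\qquad g_j=-b_j^{-1}\nabla^2a_j:(S_j\circ\Phi_j),
\]
and $g_j\to0$ uniformly. Subtracting $\int_0^tg_j\dd s$ from the upper left entry, we get a divergence-free field $\tilde Y_j$ on $P_j$ with $\|\tilde Y_j-Y_j\circ\Phi_j\|_\infty\to0$.

Fix an interior point $A_*$ of $\mathcal K$, and put $W_j=(1-\delta_j)\tilde Y_j+\delta_jA_*$. If $\delta_j\to0$ slowly enough, then $W_j$ takes values in the interior of $\mathcal K$. The sequence $(W_j)$ is uniformly bounded and still generates $\sigma$. By the choice of $a_j$,
\[
E_j:=\max\Big\{E_0,\ \max_t\int\hat e(W_j)\dd x\Big\}\to E_0 .
\]
Finally, add $c_j(t)\Id_x$ to $W_j$, where
\[
c_j(t)=\frac2d\,\zeta_j(t)\Big(E_j-\int\hat e(W_j)\dd x\Big).
\]
Here $0\le\zeta_j\le1$ is a smooth cut-off that equals $1$ for $t\le s_j/2$ and vanishes for $t\ge s_j$. All the stated properties persist, and now
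\begin{equation}\label{eq:energy}
\int\hat e(W_j)\dd x\le E_j\quad\text{for all }t,\qquad\text{with equality for }t\le s_j/2 .
\end{equation}

\textbf{Step 3: Weak solutions.} Extend $\tr R$ to $\mathcal K\cap\{\rho=0\}$ by $\tr S$. The resulting function on $\mathcal K$ is non-negative, locally bounded and upper semicontinuous. It vanishes on $Z(X\setminus\mathcal N)$. Since $(W_j)$ generates $\sigma$, it follows that $\int_{P_j}\tr R(W_j)\to0$.

Let $w_j$ be given by Corollary~\ref{cor:CI} for $W_j$ and $\eps=1/j$. These solutions are uniformly bounded, because $e(w_j)=\hat e(W_j)$. For the entries $\rho,m$ of $W_j$ we have $Z(\rho,m/\sqrt\rho)=W_j-\diag(0,R(W_j))$. Hence $Z(w_j)-W_j\to0$ in $L^1$.

So any Young measure generated by a subsequence of $(w_j)$ has image $\sigma$ under $Z$. Every point of $Z(X\setminus\mathcal N)$ has exactly one preimage in $X$. Therefore that Young measure is $\nu$.

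\textbf{Step 4: Initial data.} As in \cite{CVY}, we shift time. By the equations, the maps $t\mapsto(\rho_j,m_j)(t)$ have weakly equicontinuous representatives. These converge weakly, uniformly in $t$, to the corresponding moments of $\nu$. Choose $t_j\in(0,s_j/2)$ such that $w_j^0=w_j(t_j)$ agrees with this representative and has energy $E_j$. By \eqref{eq:energy}, $w_j(t_j+\cdot)$ is an admissible weak solution on $Q$ with datum $w_j^0$. The shifted sequence still generates $\nu$, and $(\rho_j^0,m_j^0)\wstar(\rho_0,m_0)$.

The functionals $\int\rho^\gamma$ and $\int|m|^2/\rho$ are weakly lower semicontinuous, and $E_j\to E_0$. So both converge along the data. Hence $\rho_j^0\to\rho_0$ in $L^\gamma$ and $\|v_j^0\|_{L^2}\to\|v_0\|_{L^2}$. Every weak limit point $v$ of $(v_j^0)$ satisfies $\sqrt{\rho_0}\,v=m_0$, so $v=v_0$ on $\{\rho_0>0\}$. Since $v_0=0$ elsewhere, $\int v_j^0\cdot v_0\to\|v_0\|^2_{L^2}$. Thus $v_j^0\to v_0$ in $L^2$.
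\end{proof}

By Remark~\ref{rem:visc}, a bounded solution generated by vanishing viscosity is thus also generated by weak solutions. The next corollary shows in particular that the two-state criterion of \cite{GW1} is sharp for bounded solutions.

\begin{cor}\label{cor:pair}
Let $d\ge2$ and let $\nu$ be a bounded measure-valued solution on $Q$. Suppose that for a.e.\ $y$ the matrix $Z(w)-Z(w')$ is singular for all $w,w'\in\supp\nu_y$. Then $\nu$ satisfies {\rm(a)--(c)}. This applies whenever the density is deterministic.
\end{cor}

\begin{proof}
By approximation, it suffices to prove $g(\sum\mu_iA_i)\le\sum\mu_ig(A_i)$ for finite convex combinations of matrices with pairwise singular differences. Put
\[
B_k=(\mu_1+\mu_2)A_k+\sum_{i\ge3}\mu_iA_i\qquad(k=1,2).
\]
Then $B_1-B_2$ is singular, and $\sum\mu_iA_i=(\mu_1B_1+\mu_2B_2)/(\mu_1+\mu_2)$. The inequality follows by induction on the number of terms, since $g$ is convex along singular directions. If $\rho=\rho'$, then $Z(w)-Z(w')$ is a difference of two matrices of rank at most one, and it is singular because $n\ge3$.
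\end{proof}

\section{Application to the Isentropic Euler System: Non-Generable Solutions}\label{sec:nongen}

We first construct examples from smooth data. As in \cite{CDK,CKMS}, the datum is a focusing compression wave. No convex integration is needed, however. We continue the wave as a solution of the \emph{non-isentropic} Euler system, and represent the heat produced by its shocks as an oscillation of the density.

\begin{theo}\label{thm:example}
Let $d\ge1$, $\gamma>1$ and $T>0$. There is a $C^\infty$ datum on $\R^d$, uniformly as close to $(\rho,u)=(1,0)$ as desired, with infinitely many measure-valued solutions on $(0,\infty)\times\R^d$ that have the following properties.
\begin{enumerate}
\item[(i)] They coincide with a classical solution for $t<T$, and they satisfy the local energy inequality with equality.
\item[(ii)] They are supported in a compact subset of $\{\rho>0\}$ and are not generable.
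\end{enumerate}
The same datum also has infinitely many solutions satisfying {\rm(i)} which are not the classical Young measure of any approximating sequence, equi-integrable or not.
\end{theo}

\begin{proof}
By scaling we may take $T=1$. All functions will depend only on $t$ and $x_1$, and we write $x$ for $x_1$.

\textbf{Step 1: A non-isentropic flow.} Consider the system
\begin{equation}\label{eq:full}
\begin{gathered}
\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\\
\partial_t\Big(\frac{\rho u^2}2+\frac p{\gamma-1}\Big)+\partial_x\Big(\Big(\frac{\rho u^2}2+\frac{\gamma p}{\gamma-1}\Big)u\Big)=0 .
\end{gathered}
\end{equation}
Let $g_0\in C_c^\infty(\R)$ satisfy $g_0'\ge-1$ and $g_0(x)=-x$ near $0$. Put $g=\eps g_0(\cdot/\eps)$ with $\eps$ small. Let $c=\sqrt\gamma\,\rho^{(\gamma-1)/2}$ and $c_0=\sqrt\gamma$. Define the datum by
\[
p=\rho^\gamma,\qquad u=\frac{2(c-c_0)}{\gamma-1},\qquad u+c=c_0+g .
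\]
This is a simple wave: the first two relations persist, and $u+c$ solves Burgers' equation. The solution is therefore smooth for $t<1$. At $t=1$ an interval of characteristics meets at $x=c_0$. The profile at that time has total variation $O(\eps)$, and $u(1,c_0-)>u(1,c_0+)$.

Near $(\rho,u,p)=(1,0,1)$, system \eqref{eq:full} is strictly hyperbolic, and each field is genuinely nonlinear or linearly degenerate. By \cite[Chapters~7--9]{Bre}, the profile at $t=1$ extends to a global weak solution with the following properties.
\begin{itemize}
\item It stays within $O(\eps)$ of $(1,0,1)$, and equals this state for $|x|\ge C(1+t)$.
\item It satisfies the entropy inequality for every convex entropy.
\item Its forward rescalings about $(1,c_0)$ converge in $L^1_{\rm loc}$ to the Lax solution of the Riemann problem with the one-sided limits as data.
\end{itemize}

Let $s=\log(p/\rho^\gamma)$. Take a smooth, concave, non-decreasing function $h$ that vanishes exactly on $[0,\infty)$. Then $-\rho h(s)$ is a non-negative convex entropy which vanishes at $t=1$. So it vanishes for all later times, and $s\ge0$. This is the minimum entropy principle \cite{Tad}.

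In the Lax solution, $u$ increases across rarefactions and is constant across the contact discontinuity. Since $u(1,c_0-)>u(1,c_0+)$, that solution contains a shock, and $s$ jumps across it. Consequently
\begin{equation}\label{eq:heat}
p\ge\rho^\gamma\ \text{ a.e.},\qquad p>\rho^\gamma\ \text{ on a subset of }(1,2)\times\R\text{ of positive measure}.
\end{equation}

\textbf{Step 2: The measures.} Let $\zeta\ge-1$ be a random variable with mean zero and finite $\gamma$-th moment, which takes each of the values $\pm1$ with probability at least $\frac14$. The function $\kappa\mapsto\E(1+\kappa\zeta)^\gamma$ is continuous and strictly increasing on $[0,\frac12]$. It starts at $1$ and ends at a value at least $1+\frac14\big((\frac32)^\gamma+(\frac12)^\gamma-2\big)>1$. So for small $\eps$, independently of $\zeta$, there is a unique $\kappa(t,x)\in[0,\frac12]$ with
\[
\E(1+\kappa\zeta)^\gamma=p/\rho^\gamma .
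\]
Let $\nu_{t,x}$ be the law of the state with density $(1+\kappa\zeta)\rho$ and velocity $ue_1$. The mean density is $\rho$, the mean pressure is $p$, and the velocity is deterministic. Hence the averaged equations for mass, momentum and energy are exactly \eqref{eq:full}, and $\kappa=0$ for $t<1$. This proves (i).

By \eqref{eq:heat}, the density is non-deterministic on a set of positive measure. So $\nu$ is not generable, by the last assertion of Proposition~\ref{prop:nec}. Bounded choices of $\zeta$ give infinitely many solutions satisfying (ii).

If instead $\E|\zeta|^{\gamma+1/d}=\infty$, then $\langle\nu,\rho^{\gamma+1/d}\rangle=\infty$ on a set of positive measure. An approximating sequence with Young measure $\nu$ would have a subsequence generating some $(\nu,\lambda,\nu^\infty)$. This contradicts \eqref{eq:nec}.
\end{proof}

We now consider arbitrary data on the torus. Let $\mathcal M(w_0)$ be the set of admissible generalized measure-valued solutions on $Q$ with datum $w_0$. It is convex, compact and metrizable.

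It is also non-empty, cf.\ \cite{Neu,BFH}. For completeness, here is a construction that works for all $d$ and $\gamma$. Approximate $w_0$ in the energy space by smooth data with positive density, whose velocity lies in the space $V_j$ of trigonometric polynomials of degree at most $k_j$, with $k_j\to\infty$. Solve the continuity equation exactly, coupled with the Galerkin projection onto $V_j$ of the momentum equation with an added friction force $-u/j$. The energy identity bounds $u$ in $L^2(0,T;V_j)$. This bounds $\rho$ from above and below, so the solution is global. The same identity shows that $u/j\to0$ in $L^2$. Any generalized Young measure generated by a subsequence belongs to $\mathcal M(w_0)$.

For a solution $\Theta$ we put $\bar\rho=\langle\nu,\rho\rangle$, $\bar m=\langle\nu,m\rangle$ and $\bar w=(\bar\rho,\bar m/\sqrt{\bar\rho})$, with $\bar w=0$ where $\bar\rho=0$. By the Jensen and Cauchy--Schwarz inequalities,
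\begin{equation}\label{eq:strict}
e(\bar w(y))\le\langle\nu_y,e\rangle,\qquad\text{with equality only if }\nu_y=\delta_{\bar w(y)} .
\end{equation}

\begin{lem}\label{lem:restart}
Suppose that, for some $T'\le T$, there is an admissible generalized measure-valued solution on $(0,T')\times\T^d$ with datum $w_0$ such that $\int e(\bar w(t,x))\dd x<E_0$ for a set of times of positive measure. Then $\mathcal M(w_0)$ has more than one element. Moreover, it contains a solution $\Theta^*$ with $\langle\nu^*,\rho^{\gamma+1/d}\rangle=\infty$ on a set of positive measure.
\end{lem}

\begin{proof}
The pair $(\bar\rho,\bar m)$ has a representative that is weakly continuous in time. Choose $t_*\in(0,T')$ at which it agrees with this representative and at which
\[
c:=E_0-\int e(\bar w(t_*,x))\dd x>0 .
\]
As in \cite{BFH}, continue the solution from time $t_*$ by an admissible solution with datum $\bar w(t_*)$. This gives $\Theta'\in\mathcal M(w_0)$ with energy at most $E_0-c$ on $(t_*,T)$.

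The total mass is conserved, and it is positive since $E_0>0$. So there are $L>0$ and a set $B\subset(t_*,T)\times\T^d$ of positive measure on which $0<\langle\nu',\rho^\gamma\rangle\le L$. Choose a random variable $\xi\ge0$ with
\[
\E\xi=1,\qquad\E\xi^\gamma=1+\theta,\qquad\E\xi^{\gamma+1/d}=\infty,\qquad\text{where }\theta L\le(\gamma-1)c .
\]
One can take $\xi=1-s+s\xi_0$ with $s$ small and $\xi_0$ suitably heavy-tailed.

For $y\in B$, replace $\nu'_y$ by the law of $(\xi\rho,\sqrt\xi\,v)$, where $(\rho,v)$ has law $\nu_y'$ and is independent of $\xi$. The means of $\rho$, $m$ and $v\otimes v$ do not change, while the mean pressure grows by $\theta\langle\nu'_y,\rho^\gamma\rangle$. In addition, on $(t_*,T)\times\T^d$, add a concentration at the point $((\gamma-1)^{1/\gamma},0)\in\Sigma$ with the non-negative Lebesgue density
\[
c-\frac\theta{\gamma-1}\langle\nu',\rho^\gamma\rangle\mathbf 1_B .
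\]
The resulting $\Theta^*$ satisfies
\[
\langle\Theta^*,Z\rangle=\langle\Theta',Z\rangle+(\gamma-1)c\,\mathbf 1_{t>t_*}\Id_x\dd y,\qquad
\langle\Theta^*,e\rangle=\langle\Theta',e\rangle+c\,\mathbf 1_{t>t_*}\dd y .
\]
Hence $\Theta^*\in\mathcal M(w_0)$ and $\Theta^*\ne\Theta'$. On $B$ we have $\langle\nu^*,\rho^{\gamma+1/d}\rangle=\infty$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{thm:main}
Let $d\ge1$, $\gamma>1$ and $T>0$. For every initial datum $w_0$ of finite energy on $\T^d$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\mathcal M(w_0)$ has a single element. It is a weak solution with energy $E_0$ at a.e.\ time, and in particular it is generable.
\item[(ii)] $\mathcal M(w_0)$ is infinite, and it has an open and dense subset consisting of non-generable solutions. For $\Theta$ in a dense $G_\delta$ subset, the oscillation part $\nu$ is not the classical Young measure of any approximating sequence.
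\end{enumerate}
The $C^\infty$ data with positive density for which {\rm(ii)} holds are dense in the energy space.
\end{theo}

\begin{proof}
\textbf{Step 1: The alternative.} Suppose first that every $\Theta\in\mathcal M(w_0)$ satisfies $\int e(\bar w)\dd x=E_0$ for a.e.\ $t$. By admissibility and \eqref{eq:strict}, every such $\Theta$ has $\lambda=0$ and $\nu=\delta_{\bar w}$. The average of two different Dirac solutions is not a Dirac solution. As $\mathcal M(w_0)$ is convex, (i) follows.

Otherwise Lemma~\ref{lem:restart} applies, and the convex set $\mathcal M(w_0)$ is infinite. Choose $\chi$ as in \eqref{eq:I} with $\mathcal I_\chi(\nu^*)=\infty$. The functional $\mathcal I_\chi$ is non-negative and affine on $\mathcal M(w_0)$. It is also lower semicontinuous, being the supremum of the continuous functionals obtained by truncating $\rho^{\gamma+1/d}$. So the sets $\mathcal U_k=\{\mathcal I_\chi>k\}$ are open.

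For any $\Theta\in\mathcal M(w_0)$, the solutions $(1-s)\Theta+s\Theta^*$ lie in $\bigcap_k\mathcal U_k$ and converge to $\Theta$ as $s\downarrow0$. Hence this intersection is dense.

The right-hand side of \eqref{eq:I} is bounded on $\mathcal M(w_0)$ by a constant $k_0=k_0(\chi,E_0,T)$. So no element of $\mathcal U_{k_0}$ is generable. If $\nu$ is the classical Young measure of an approximating sequence, then \eqref{eq:I}, applied to a subsequence, gives $\mathcal I_\chi(\nu)<\infty$. This excludes all elements of $\bigcap_k\mathcal U_k$, and proves (ii).

\textbf{Step 2: Density of smooth data.} We paste a planar wave into a classical solution; a similar device is used in \cite{CF}. Consider the smooth data with positive density that equal $(1,0)$ on a slab $\{|x_1|<2r\}$, for some $r>0$. They are dense in the energy space. Such a datum has a classical solution on some interval $[0,t_1]$. By finite speed of propagation, we may assume that this solution equals $(1,0)$ on $\{|x_1|<r\}$.

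Take one of the bounded solutions constructed for Theorem~\ref{thm:example}, with focusing time $1$, and rescale it by $(t,x)\mapsto(t/h,x/h)$. For $t<2h$ it equals $\delta_{(1,0)}$ outside $\{|x_1|\le Ch\}$. For small $h$ we may therefore insert it into the slab. This gives a locally admissible solution on $(0,2h)\times\T^d$ with a smooth datum, which tends to the original datum in the energy space as $h\to0$.

By \eqref{eq:heat}, this solution has non-deterministic density on a set of positive measure. By \eqref{eq:strict}, Lemma~\ref{lem:restart} applies with $T'=2h$. So (ii) holds for the new datum.
\end{proof}

\begin{rem}
Alternative (ii) holds as soon as one admissible weak solution loses energy, for instance at a shock. It also holds for all the wild data of \cite{CVY,BM}. Alternative (i) holds whenever there is a classical solution without vacuum on $[0,T]$, by weak-strong uniqueness \cite{GSW}.
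\end{rem}

The continuation in Lemma~\ref{lem:restart} need not respect the local energy inequality. For that condition we use a different perturbation, which preserves all moments that occur in the equations. In the variables $(\rho,u)$ these moments are the components of
\[
\Psi(\rho,u)=\big(\rho,\ \rho u,\ \rho u\otimes u,\ \rho^\gamma,\ q\big),\qquad q=\Big(\frac{\rho|u|^2}2+\frac{\gamma\rho^\gamma}{\gamma-1}\Big)u .
\]

\begin{lem}\label{lem:interior}
Let $\mu$ be a compactly supported probability measure on $(0,\infty)\times\R^d$ under which $\rho$ is not constant. Let $V$ be the affine hull of the velocities in $\supp\mu$. Then $\langle\mu,\Psi\rangle$ lies in the relative interior of $\conv\Psi((0,\infty)\times V)$.
\end{lem}

\begin{proof}
Otherwise some affine function $\ell$ of $\Psi$ is non-negative on $(0,\infty)\times V$, is not identically zero there, and vanishes on $\supp\mu$. We can write
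\[
\ell=a+\rho\,\pi(u)+b\rho^\gamma+c\cdot q
\]
with a polynomial $\pi$ of degree at most two. Along a line in $V$ with direction $h$, the cubic coefficient $\frac12\rho|h|^2c\cdot h$ must vanish. So $c\cdot u$ is constant on $V$, and the last term can be absorbed into the others.

Every velocity in $\supp\mu$ then minimizes $\pi$ on $V$; call the minimum $\pi_0$. The non-negative function $a+\pi_0\rho+b\rho^\gamma$ has two distinct positive zeros, and its derivative vanishes at both. This forces $b=\pi_0=a=0$. Now $\pi\ge0$ on $V$, so its zero set is an affine subspace. This subspace contains the velocities in $\supp\mu$, and so it equals $V$. Thus $\ell\equiv0$, a contradiction.
\end{proof}

Let $\mathcal L(w_0)\subset\mathcal M(w_0)$ be the convex set of locally admissible measure-valued solutions $\nu$ that are supported in a compact subset of $\{\rho>0\}$. The compact set may depend on $\nu$.

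\begin{theo}\label{thm:local}
Let $d\ge2$ and $\gamma>1$, and suppose that $\mathcal L(w_0)\neq\emptyset$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] All elements of $\mathcal L(w_0)$ have the same deterministic density. Each of them is generated by admissible weak solutions whose data converge strongly to $w_0$.
\item[(ii)] $\mathcal L(w_0)$ has a relatively open and dense subset consisting of non-generable solutions.
\end{enumerate}
\end{theo}

\begin{proof}
If all elements have the same deterministic density, then (i) follows from Corollary~\ref{cor:pair} and Theorem~\ref{thm:char}. Otherwise, by convexity, some $\nu^0\in\mathcal L(w_0)$ has non-deterministic density on a set $B$ of positive measure.

Choose random variables $\xi_k$, each taking two positive values, such that
\[
\E\xi_k=1,\qquad\E\xi_k^\gamma=2,\qquad\E\xi_k^{\gamma+1/d}\to\infty .
\]
This is achieved by giving a large value $k$ a suitable probability of order $k^{-\gamma}$. Let $\mu_y^k$ be the law of $(\xi_k\rho,u)$, where $(\rho,u)$ has law $\nu_y^0$ and is independent of $\xi_k$. Then $\Psi'(y)=\langle\mu_y^k,\Psi\rangle$ does not depend on $k$.

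By Lemma~\ref{lem:interior}, for each $y\in B$ and all small $s>0$ the point
\[
p_s(y)=\frac{\langle\nu_y^0,\Psi\rangle-s\Psi'(y)}{1-s}
\]
lies in $\conv\Psi((0,\infty)\times\R^d)$. Hence there are $s\in(0,1)$, a compact set $X_0\subset(0,\infty)\times\R^d$, and a set $B'\subset B$ of positive measure on which $p_s(y)\in\conv\Psi(X_0)$.

The map $\mu\mapsto\langle\mu,\Psi\rangle$, from the probability measures on $X_0$ onto $\conv\Psi(X_0)$, is a continuous surjection between compact metric spaces. It therefore has a Borel right inverse. So there is a measurable family $\tilde\mu_y$ on $X_0$ with $\langle\tilde\mu_y,\Psi\rangle=p_s(y)$ for $y\in B'$. Put
\[
\nu^k_y=s\mu_y^k+(1-s)\tilde\mu_y\quad\text{for }y\in B',\qquad\nu_y^k=\nu_y^0\quad\text{otherwise}.
\]
Then $\langle\nu^k,\Psi\rangle=\langle\nu^0,\Psi\rangle$, and so $\nu^k\in\mathcal L(w_0)$. Choose $\chi$ as in \eqref{eq:I}, positive on a part of $B'$ of positive measure. Then $\mathcal I_\chi(\nu^k)\to\infty$.

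As in the proof of Theorem~\ref{thm:main}, there is $k_0$ such that the relatively open set $\{\mathcal I_\chi>k_0\}$ contains no generable solution. For $\nu\in\mathcal L(w_0)$ and $\eps\in(0,1)$, this set contains $(1-\eps)\nu+\eps\nu^k$ once $k=k(\eps)$ is large. The energies of the $\nu^k$ are uniformly bounded, so these solutions converge to $\nu$ as $\eps\to0$. This proves (ii).
\end{proof}

\begin{rem}
Alternative (ii) of Theorem~\ref{thm:local} holds whenever there are two bounded, locally admissible weak solutions away from vacuum with different densities. By Step~2 of the proof of Theorem~\ref{thm:main}, it also holds for a dense set of smooth data, with $T$ depending on the datum.
\end{rem}

\begin{rem}
The weak solutions constructed in Theorem~\ref{thm:char} satisfy the inequality for the total energy. We do not claim that they satisfy the local one, nor that they arise from vanishing viscosity. Whether condition (c) remains sufficient for unbounded measures is left open, since Proposition~\ref{prop:trunc} uses the compactness of $K$.
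\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} J.J.~Alibert, G.~Bouchitt\'e, Non-uniform integrability and generalized Young measures. {\em J. Convex Anal.}~{\bf 4} (1997), 129--147.

\bibitem{BGS} L.~Behn, F.~Gmeineder, S.~Schiffer, On symmetric div-quasiconvex hulls and divsym-free $L^\infty$-truncations. arXiv:2108.05757.

\bibitem{BM} D.W.~Boutros, S.~Markfelder, Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data. arXiv:2606.14308.

\bibitem{BFH} D.~Breit, E.~Feireisl, M.~Hofmanov\'a, Solution semiflow to the isentropic Euler system. {\em Arch. Ration. Mech. Anal.}~{\bf 235} (2020), 167--194.

\bibitem{Bre} A.~Bressan, {\em Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}. Oxford University Press, 2000.

\bibitem{CVY} R.M.~Chen, A.F.~Vasseur, C.~Yu, Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics. {\em Adv. Math.}~{\bf 393} (2021), 108057. arXiv:2103.04905.

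\bibitem{CDK} E.~Chiodaroli, C.~De Lellis, O.~Kreml, Global ill-posedness of the isentropic system of gas dynamics. {\em Comm. Pure Appl. Math.}~{\bf 68} (2015), 1157--1190.

\bibitem{CF} E.~Chiodaroli, E.~Feireisl, Glimm's method and density of wild data for the Euler system. {\em Nonlinearity}~{\bf 37} (2024).

\bibitem{CFKW} E.~Chiodaroli, E.~Feireisl, O.~Kreml, E.~Wiedemann, $\mathcal A$-free rigidity and applications to the compressible Euler system. {\em Ann. Mat. Pura Appl.}~{\bf 196} (2017), 1557--1572.

\bibitem{CKMS} E.~Chiodaroli, O.~Kreml, V.~M\'acha, S.~Schwarzacher, Non-uniqueness of admissible weak solutions to the compressible Euler equations with smooth initial data. {\em Trans. Amer. Math. Soc.}~{\bf 374} (2021), 2269--2295.

\bibitem{DS} C.~De Lellis, L.~Sz\'ekelyhidi, Jr., On admissibility criteria for weak solutions of the Euler equations. {\em Arch. Ration. Mech. Anal.}~{\bf 195} (2010), 225--260.

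\bibitem{DST} L.~De Rosa, D.~Serre, R.~Tione, On the upper semicontinuity of a quasiconcave functional. {\em J. Funct. Anal.}~{\bf 279} (2020), 108660.

\bibitem{DT} L.~De Rosa, R.~Tione, Fine properties of symmetric and positive matrix fields with bounded divergence. arXiv:2212.08618.

\bibitem{DM} R.J.~DiPerna, A.J.~Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations. {\em Comm. Math. Phys.}~{\bf 108} (1987), 667--689.

\bibitem{FM} I.~Fonseca, S.~M\"uller, $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures. {\em SIAM J. Math. Anal.}~{\bf 30} (1999), 1355--1390.

\bibitem{Gal} D.~Gallenm\"uller, M\"uller--Zhang truncation for general linear constraints with first or second order potential. arXiv:2008.06849.

\bibitem{GW1} D.~Gallenm\"uller, E.~Wiedemann, On the selection of measure-valued solutions for the isentropic Euler system. arXiv:2002.07757.

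\bibitem{GW2} D.~Gallenm\"uller, E.~Wiedemann, Which measure-valued solutions of the monoatomic gas equations are generated by weak solutions? arXiv:2109.09513.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis, Regularity of the moments of the solution of a transport equation. {\em J. Funct. Anal.}~{\bf 76} (1988), 110--125.

\bibitem{GSW} P.~Gwiazda, A.~\'Swierczewska-Gwiazda, E.~Wiedemann, Weak-strong uniqueness for measure-valued solutions of some compressible fluid models. {\em Nonlinearity}~{\bf 28} (2015), 3873--3890.

\bibitem{Li} Y.Y.~Li, Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type. {\em Comm. Pure Appl. Math.}~{\bf 43} (1990), 233--271.

\bibitem{MW} V.~M\'acha, E.~Wiedemann, A note on measure-valued solutions to the full Euler system. arXiv:2009.14255.

\bibitem{Mul} S.~M\"uller, A sharp version of Zhang's theorem on truncating sequences of gradients. {\em Trans. Amer. Math. Soc.}~{\bf 351} (1999), 4585--4597.

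\bibitem{Neu} J.~Neustupa, Measure-valued solutions of the Euler and Navier--Stokes equations for compressible barotropic fluids. {\em Math. Nachr.}~{\bf 163} (1993), 217--227.

\bibitem{Ser} D.~Serre, Divergence-free positive symmetric tensors and fluid dynamics. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}~{\bf 35} (2018), 1209--1234.

\bibitem{SkW} J.W.D.~Skipper, E.~Wiedemann, Lower semi-continuity for $\mathcal A$-quasiconvex functionals under convex restrictions. arXiv:1909.11543.

\bibitem{SW} L.~Sz\'ekelyhidi, Jr., E.~Wiedemann, Young measures generated by ideal incompressible fluid flows. {\em Arch. Ration. Mech. Anal.}~{\bf 206} (2012), 333--366.

\bibitem{Tad} E.~Tadmor, A minimum entropy principle in the gas dynamics equations. {\em Appl. Numer. Math.}~{\bf 2} (1986), 211--219.

\end{thebibliography}
\end{document}
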